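# On cotilting bimodules and the relative cotilting correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the relative cotilting correspondence of Ma and Sauter. If $G$ is a generator and $L$ is an $\mathbf F_G$-cotilting module, then the bimodule $\operatorname{Hom}(G,L)$ is an ordinary cotilting module on both sides, and the 4-tuple assignment exchanges these sides. The same argument for tilting modules gives the dual correspondence and the equality of relative injective dimensions.

## 1. Introduction

Let $\Lambda$ be a finite-dimensional algebra over a field $K$. Modules are finite-dimensional left modules, $D=\operatorname{Hom}_K(-,K)$, and we abbreviate $\operatorname{Hom}(X,Y)$ to $(X,Y)$. Endomorphisms act on the left. So if $\Gamma=\operatorname{End}_\Lambda(M)$, then $M$, $(X,M)$ and $D(M,X)$ are $\Gamma$-modules.

A short exact sequence is *$\mathbf F_G$-exact* if $(G,-)$ is exact on it, and *$\mathbf F^H$-exact* if $(-,H)$ is exact on it. The same terms apply to a longer exact sequence which is spliced from such sequences. Every generator $G$ has a cogenerator $H$ with $\mathbf F_G=\mathbf F^H=:\mathbf F$, and conversely. The $\mathbf F$-projectives are then $\operatorname{add}(G)$ and the $\mathbf F$-injectives are $\operatorname{add}(H)$. Resolutions by them define $\operatorname{Ext}_{\mathbf F}$, $\operatorname{pd}_{\mathbf F}$, $\operatorname{id}_{\mathbf F}$ and $\operatorname{gldim}_{\mathbf F}$, see [AS1].

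A module $L$ with $\operatorname{Ext}^{>0}_{\mathbf F}(L,L)=0$ is called

- *$\mathbf F$-cotilting* if $\operatorname{id}_{\mathbf F}L<\infty$ and there is an $\mathbf F$-exact sequence $0\to L_n\to\cdots\to L_0\to H\to0$ with $L_i\in\operatorname{add}(L)$;
- *$\mathbf F$-tilting* if $\operatorname{pd}_{\mathbf F}L<\infty$ and there is an $\mathbf F$-exact sequence $0\to G\to L^0\to\cdots\to L^n\to0$ with $L^i\in\operatorname{add}(L)$.

For $G=\Lambda$ these are the usual cotilting and tilting modules.

A module $M\in\operatorname{add}(L)$ is an *$\mathbf F$-dualizing summand* of $L$ if $L\in\operatorname{cogen}^1_{\mathbf F}(M)$. This means that there is an $\mathbf F$-exact sequence
$$0\to L\to M^0\to M^1\to R\to0,\qquad M^0,M^1\in\operatorname{add}(M),\tag{1.1}$$
such that $(M^1,M)\to(M^0,M)\to(L,M)\to0$ is exact. The dual notion is that of an *$\mathbf F$-codualizing summand*.

**The assignments.** As in [MS], we write $[\Lambda,M,L,G]$ for the class of a tuple under Morita equivalences which match the additive closures of corresponding modules. Put $\Gamma=\operatorname{End}_\Lambda(M)$. The *4-tuple assignment* and its *dual* are
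$$[\Lambda,M,L,G]\mapsto[\Gamma,{}_\Gamma M,\widetilde L,\widetilde G],\qquad \widetilde L=(G,M),\quad \widetilde G=(L,M),$$
$$[\Lambda,M,R,H]\mapsto[\Gamma,{}_\Gamma M,\widetilde R,\widetilde H],\qquad \widetilde R=D(M,H),\quad \widetilde H=D(M,R).$$
Both are well defined on classes, because another additive generator of $\operatorname{add}(M)$ gives a Morita equivalent $\Gamma$ and corresponding Hom-modules.

**Cotilting correspondence.** Auslander and Solberg matched relative cotilting modules with ordinary cotilting modules having a dualizing summand ([AS2, Theorem 3.13], [AS3, Theorem 2.8]). Ma and Sauter extended this bijection to an involution.

**Theorem 1.1** ([MS, Theorem 8.9]).

1. *The 4-tuple assignment is an involution on the classes $[\Lambda,M,L,G]$ in which $G$ is a generator, $L$ is $\mathbf F_G$-cotilting and $M$ is an $\mathbf F_G$-dualizing summand of $L$.*
2. *The dual assignment is an involution on the classes $[\Lambda,M,R,H]$ in which $H$ is a cogenerator, $R$ is $\mathbf F^H$-cotilting and $M$ is an $\mathbf F^H$-codualizing summand of $R$. Moreover, $\operatorname{id}_{\mathbf F^H}R=\operatorname{id}_{\mathbf F^{\widetilde H}}\widetilde R$.*

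The proof in [MS] mutates $L$ twice to reach the other end $R$ of (1.1), transports the resolutions for $R$ to $\Gamma$, and mutates back. It relies on a theory of $1$-$\mathbf F$-faithful modules, strong dualizing sequences and 6-tuples, developed in sections 3, 5 and 7 of that paper.

The proof below needs none of these. It rests on the fact that both tuples have the same bimodule $C=(G,L)$:

| | over $\Lambda$ | over $\Gamma$ |
|---|---|---|
| opposite endomorphism ring of the generator | $A$ | $B$ |
| endomorphism ring of the relative cotilting module | $B$ | $A$ |
| Hom(generator, relative cotilting module) | ${}_AC$ | ${}_BC$ |

We show that $L$ is $\mathbf F_G$-cotilting exactly when ${}_AC$ is cotilting. The cotilting property then passes from $L$ to $\widetilde L$ by the left-right symmetry of ordinary cotilting modules, whose short proof we include.

**Earlier work.** The module $C$ comes from [AS2, Theorem 3.13], where it is shown to be cotilting over $B$. For certain pairs of generator-cogenerators, Lada [La, Theorem 2.6] characterizes relative cotilting by such a bimodule. The isomorphism $C\cong(\widetilde G,\widetilde L)$ occurs in the proof of [MS, Proposition 8.12], where Theorem 1.1 is already assumed. The appendix of [MS] notes that $(G,-)$ takes relative tilting modules to tilting modules. Our contribution is to derive the theorem itself from the bimodule, by means of Proposition 2.5(2).

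Section 2 contains this criterion and the standard lemmas we need. Section 3 proves Theorem 1.1, and section 4 gives an application to $\mathbf F$-Auslander algebras. No result of [AS2], [AS3] or [MS] is assumed.

## 2. On the endomorphism ring of a generator

We start with the usual extension of projectivization (cf. [ARS, II.2], [MS, Lemma 2.4]).

**Lemma 2.1.** *Let $M,X,Y$ be modules and let $M^j,M_j\in\operatorname{add}(M)$.*

1. *If $0\to X\to M^0\to M^1$ is exact and $(-,M)$ takes it to an exact sequence, then the natural map $(Y,X)\to((X,M),(Y,M))$ is bijective.*
2. *If $M_1\to M_0\to X\to0$ is exact and $(M,-)$ takes it to an exact sequence, then the natural map $(X,Y)\to((M,X),(M,Y))$ is bijective.*

*Proof.* Both maps are bijective for $X=M$, hence for $X\in\operatorname{add}(M)$. In general, left exactness of Hom identifies source and target with the kernels of the induced maps between the corresponding spaces for $M^0,M^1$, respectively $M_0,M_1$. ∎

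For the rest of the section we fix a generator $G$ and put
$$\mathbf F=\mathbf F_G,\qquad A=\operatorname{End}_\Lambda(G)^{\rm op},\qquad r=(G,-)\colon\Lambda\text{-mod}\to A\text{-mod}.$$

**Lemma 2.2.** *The functor $r$ is fully faithful, and a complex is $\mathbf F$-exact if and only if its image under $r$ is exact. Moreover,*
$$\operatorname{Ext}^i_{\mathbf F}(X,Y)\cong\operatorname{Ext}^i_A(rX,rY),\qquad \operatorname{pd}_{\mathbf F}X=\operatorname{pd}_ArX,\qquad \operatorname{id}_{\mathbf F}X\le\operatorname{id}_ArX.$$

*Proof.* Right $\operatorname{add}(G)$-approximations are surjective, so Lemma 2.1(2) applies to every $X$. If the image of a complex is exact, then so is the complex, since $\Lambda\in\operatorname{add}(G)$. The second claim follows because $r$ preserves kernels. Hence the $\mathbf F$-projective resolutions of $X$ correspond to the projective resolutions of $rX$, which gives the rest. ∎

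For an $A$-module $X$, let $\operatorname{Thick}(X)$ be the smallest triangulated subcategory of $\mathsf D^b(A\text{-mod})$ which contains $X$ and is closed under summands. Let $\nu=D(-,\Lambda)$ be the Nakayama functor. Parts (1) and (2) of the next lemma are well known ([ARS, IV.4], [AS1, Proposition 1.8]).

**Lemma 2.3.** *Let $P_1\to P_0\to G\to0$ be a projective presentation and $T=\ker(\nu P_1\to\nu P_0)$.*

1. *There is an exact sequence, natural in $X$,*
$$0\to(G,X)\to(P_0,X)\to(P_1,X)\to D(X,T)\to0.$$
2. *We have $\mathbf F=\mathbf F^T$. So $\mathbf F=\mathbf F^H$ for the cogenerator $H=T\oplus D\Lambda$.*
3. *We have $\operatorname{Thick}(rH)=\operatorname{Thick}(DA)$.*

*Proof.* (1) Apply $D(X,-)$ to $0\to T\to\nu P_1\to\nu P_0$ and use $D(X,\nu P)\cong(P,X)$.

(2) For a short exact sequence $\eta$, the map of short exact sequences $(P_0,\eta)\to(P_1,\eta)$ has kernel $(G,\eta)$ and cokernel $D(\eta,T)$. By the snake lemma, each of these is short exact precisely when the connecting map vanishes.

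(3) Dualizing (1) for $X=G$ gives an exact sequence of $A$-modules
$$0\to rT\to D(P_1,G)\to D(P_0,G)\to DA\to0.$$
Its middle terms lie in $\operatorname{add}(J)$ for $J=D(\Lambda,G)\cong r(D\Lambda)$. Since $J\in\operatorname{add}(DA)$ and $rH=rT\oplus J$, both inclusions follow. ∎

**Lemma 2.4.** *Let $C$ and $X$ be $A$-modules with $\operatorname{Ext}^{>0}_A(C,C\oplus X)=0$ and $X\in\operatorname{Thick}(C)$. Then there is an exact sequence $0\to C_n\to\cdots\to C_0\to X\to0$ with $C_i\in\operatorname{add}(C)$.*

*Proof.* We use the standard fact that $\mathsf K^b(\operatorname{add}C)\to\mathsf D^b(A\text{-mod})$ is fully faithful when $\operatorname{Ext}^{>0}_A(C,C)=0$, see [Ha, III.2.1]. Idempotents split in $\mathsf K^b(\operatorname{add}C)$, so the essential image is $\operatorname{Thick}(C)$. Thus $X\cong C^\bullet$ for a bounded complex $C^\bullet$ over $\operatorname{add}(C)$, and
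$$\mathsf H^i(C,C^\bullet)\cong\operatorname{Ext}_A^i(C,X)=0\qquad\text{for }i>0.$$
If the last non-zero term $C^m$ has $m>0$, then $C^{m-1}\to C^m$ is therefore a split epimorphism, and we cancel $C^m$. After finitely many steps $C^\bullet$ lies in degrees $\le0$, and then it is a resolution of $X$. ∎

**Proposition 2.5.** *Let $L$ be a $\Lambda$-module and $C=rL$.*

1. *$L$ is $\mathbf F$-tilting if and only if $C$ is a tilting $A$-module.*
2. *$L$ is $\mathbf F$-cotilting if and only if $C$ is a cotilting $A$-module.*

*Proof.* By Lemma 2.2, the functor $r$ identifies $\operatorname{add}(L)$ with $\operatorname{add}(C)$ and $\operatorname{Ext}^i_{\mathbf F}(L,L)$ with $\operatorname{Ext}^i_A(C,C)$. As $rG=A$, the same lemma gives (1).

For (2) we may assume $\operatorname{Ext}_A^{>0}(C,C)=0$. Let $L$ be $\mathbf F$-cotilting. Apply $r$ to a finite $\mathbf F$-injective coresolution of $L$ and to the finite $\operatorname{add}(L)$-resolution of $H$. This gives
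$$\operatorname{Thick}(C)=\operatorname{Thick}(rH)=\operatorname{Thick}(DA).$$
Hence $\operatorname{id}_AC<\infty$, and $DA$ has a finite $\operatorname{add}(C)$-resolution by Lemma 2.4.

Conversely, let $C$ be cotilting. Then $\operatorname{id}_{\mathbf F}L\le\operatorname{id}_AC<\infty$. Furthermore,
$$rH\in\operatorname{Thick}(DA)\subseteq\operatorname{Thick}(C),\qquad \operatorname{Ext}^{>0}_A(C,rH)\cong\operatorname{Ext}^{>0}_{\mathbf F}(L,H)=0.$$
By Lemma 2.4, $rH$ has a finite $\operatorname{add}(C)$-resolution. By Lemma 2.2, this is the image of an $\mathbf F$-exact $\operatorname{add}(L)$-resolution of $H$. ∎

The last ingredient is Miyashita's symmetry [Mi, Theorem 1.5], which holds over any finite-dimensional algebra $A$.

**Lemma 2.6.** *Let $C$ be a tilting (resp. cotilting) $A$-module and $B=\operatorname{End}_A(C)$. Then $C$ is a tilting (resp. cotilting) $B$-module, and $A\to\operatorname{End}_B(C)$ is bijective. In the tilting case, $\operatorname{pd}_AC=\operatorname{pd}_BC$.*

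*Proof.* By applying $D$, it suffices to treat tilting modules. Take a finite projective resolution $Q_\bullet\to C$ and a finite $\operatorname{add}(C)$-coresolution $A\to C^\bullet$. All terms of these two bounded exact sequences are annihilated by $\operatorname{Ext}_A^{>0}(-,C)$, so $(-,C)$ is exact on both. We obtain a finite $\operatorname{add}({}_BC)$-coresolution $B\to(Q_\bullet,C)$ and a finite projective resolution $(C^\bullet,C)\to{}_BC$.

Computing with this projective resolution and Lemma 2.1(1), we find
$$\operatorname{Ext}^i_B(C,(Y,C))\cong\mathsf H^i(Y,C^\bullet)\qquad\text{for every $A$-module }Y.$$
For $Y=A$ this gives $A\cong\operatorname{End}_B(C)$ by the natural map, and $\operatorname{Ext}^{>0}_B(C,C)=0$. For $Y=C$ it gives $\operatorname{Ext}^i_B(C,B)\cong\operatorname{Ext}^i_A(C,A)$. The top degrees in which these groups are non-zero are the two finite projective dimensions. ∎

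## 3. The relative cotilting correspondence

We treat tilting and cotilting modules together. The word "(co)tilting" is to be read in one of its two senses throughout.

**Theorem 3.1.** *The 4-tuple assignment is an involution on the classes $[\Lambda,M,L,G]$ in which $G$ is a generator, $L$ is $\mathbf F_G$-(co)tilting and $M$ is an $\mathbf F_G$-dualizing summand of $L$. In the tilting case, $\operatorname{pd}_{\mathbf F_G}L=\operatorname{pd}_{\mathbf F_{\widetilde G}}\widetilde L$.*

*Proof.* Write $X^*=(X,M)$ for modules over $\Lambda$ and over $\Gamma$, so that $\widetilde G=L^*$ and $\widetilde L=G^*$. From $M\in\operatorname{add}(L)$ and $\Lambda\in\operatorname{add}(G)$ we get $\Gamma\in\operatorname{add}(\widetilde G)$ and ${}_\Gamma M\in\operatorname{add}(\widetilde L)$. Put
$$\mathbf F=\mathbf F_G,\quad\widetilde{\mathbf F}=\mathbf F_{\widetilde G},\quad A=\operatorname{End}_\Lambda(G)^{\rm op},\quad C=(G,L),\quad B=\operatorname{End}_\Lambda(L)\cong\operatorname{End}_A(C).$$
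Fix a sequence (1.1). By Lemma 2.1(1), for every $\Lambda$-module $Y$ we have a bijection
$$(Y,L)\xrightarrow{\ \sim\ }(L^*,Y^*),\qquad f\mapsto f^*.\tag{3.1}$$

**Step 1: $\widetilde L$ is $\widetilde{\mathbf F}$-(co)tilting.** For $Y=L$, the map (3.1) identifies $B$ with $\operatorname{End}_\Gamma(\widetilde G)^{\rm op}$. So section 2 applies to the functor $\widetilde r=(\widetilde G,-)\colon\Gamma\text{-mod}\to B\text{-mod}$.

For $Y=G$, it gives a bijection $C\to\widetilde r\widetilde L$. We have $(bfa)^*=a^*f^*b^*$ for $a\in\operatorname{End}(G)$, $f\in C$ and $b\in B$. Hence this bijection is $B$-linear, and it takes the action of $a$ to $\widetilde r(a^*)$.

Proposition 2.5 over $\Lambda$, Lemma 2.6, and Proposition 2.5 over $\Gamma$ now give in turn that
$${}_AC\text{ is (co)tilting},\qquad {}_BC\cong\widetilde r\widetilde L\text{ is (co)tilting},\qquad \widetilde L\text{ is }\widetilde{\mathbf F}\text{-(co)tilting}.$$
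In the tilting case, $\operatorname{pd}_{\mathbf F}L=\operatorname{pd}_AC=\operatorname{pd}_BC=\operatorname{pd}_{\widetilde{\mathbf F}}\widetilde L$.

**Step 2: the assignment applied twice returns the given tuple.** By Step 1, the composite
$$A\xrightarrow{\ a\mapsto a^*\ }\operatorname{End}_\Gamma(\widetilde L)\xrightarrow{\ \widetilde r\ }\operatorname{End}_B(\widetilde r\widetilde L)\cong\operatorname{End}_B(C)$$
is the action of $A$ on $C$. It is bijective by Lemma 2.6, and $\widetilde r$ is fully faithful. So the first map is bijective. By additivity, $(X,Y)\to(Y^*,X^*)$ is bijective for all $X,Y\in\operatorname{add}(G)$.

Taking $X=\Lambda$ shows that the evaluation map $Y\to Y^{**}$ is bijective for $Y\in\operatorname{add}(G)$. In particular, $\Lambda\cong\operatorname{End}_\Gamma(M)$ and $G\cong\widetilde L^{\,*}$. Finally, (3.1) for $Y=\Lambda$ gives $L\cong\widetilde G^{\,*}$.

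**Step 3: ${}_\Gamma M$ is an $\widetilde{\mathbf F}$-dualizing summand of $\widetilde L$.** A projective presentation $P_1\to P_0\to G\to0$ yields an exact sequence
$$0\to\widetilde L\to P_0^*\to P_1^*,\qquad P_0^*,P_1^*\in\operatorname{add}({}_\Gamma M).\tag{3.2}$$
By Step 2, the functor $(-,{}_\Gamma M)$ takes (3.2) back to the presentation, which is exact.

It remains to see that (3.2), completed by its cokernel, is $\widetilde{\mathbf F}$-exact. (The following calculation is a variant of the last one in the proof of [MS, Lemma 7.2].) Apply Lemma 2.3 over $\Gamma$ to the projective presentation
$$(M^1)^*\to(M^0)^*\to\widetilde G\to0,$$
and call the resulting module $\widetilde T$. Then $\widetilde{\mathbf F}=\mathbf F^{\widetilde T}$. For $Y\in\operatorname{add}(G)$ there are natural isomorphisms
$$\begin{aligned}D(Y^*,\widetilde T)&\cong\operatorname{coker}\big[((M^0)^*,Y^*)\to((M^1)^*,Y^*)\big]\\&\cong\operatorname{coker}\big[(Y,M^0)\to(Y,M^1)\big]\cong(Y,R).\end{aligned}\tag{3.3}$$
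They come from Lemma 2.3(1), Lemma 2.1(1) and the $\mathbf F$-exactness of (1.1), in this order. So $D(-,\widetilde T)$ takes (3.2) to the exact sequence
$$0\to(G,R)\to(P_0,R)\to(P_1,R).$$
Thus $(P_1^*,\widetilde T)\to(P_0^*,\widetilde T)\to(\widetilde L,\widetilde T)\to0$ is exact. This says that every map to $\widetilde T$ extends along $\widetilde L\to P_0^*$ and along $P_0^*/\widetilde L\to P_1^*$, which is the required $\widetilde{\mathbf F}$-exactness. ∎

*Proof of Theorem 1.1.* Part (1) is the cotilting case of Theorem 3.1.

For (2), the duality $D$ turns $\mathbf F^H$-exact sequences into $\mathbf F_{DH}$-exact sequences. Hence
$$[\Lambda,M,R,H]\mapsto[\Lambda^{\rm op},DM,DR,DH]$$
is a bijection from the classes in (2) to the classes in the tilting case of Theorem 3.1. It satisfies $\operatorname{id}_{\mathbf F^H}R=\operatorname{pd}_{\mathbf F_{DH}}DR$. Since
$$\operatorname{End}(DM)\cong\Gamma^{\rm op},\qquad(DH,DM)\cong D\widetilde R,\qquad(DR,DM)\cong D\widetilde H,$$
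this bijection carries the dual assignment to the 4-tuple assignment. Both assertions of (2) follow. ∎

## 4. An application to $\mathbf F$-Auslander algebras

The case $L=G$ also gives the relative Auslander correspondence in its involutive form [MS, Theorem 1.4]. We do not treat its higher version. The condition $\operatorname{domdim}_{\mathbf F}\Lambda\ge2$, listed in [MS], follows from the conditions below.

**Corollary 4.1.** *The assignment $[\Lambda,M,G]\mapsto[\Gamma,{}_\Gamma M,(G,M)]$ is an involution on the classes in which $G$ is a generator and, for $\mathbf F=\mathbf F_G$, the module $M$ is $\mathbf F$-projective and $\mathbf F$-injective, $G\in\operatorname{cogen}^1_{\mathbf F}(M)$ and $\operatorname{gldim}_{\mathbf F}\Lambda\le2$.*

*Proof.* The module $G$ is $\mathbf F$-tilting, so Theorem 3.1 applies with $L=G$. We keep the notation of its proof and of Lemma 2.3; now $\widetilde L=\widetilde G$ and $B=A^{\rm op}$. It remains to show that ${}_\Gamma M$ is $\widetilde{\mathbf F}$-injective and that $\operatorname{gldim}_{\widetilde{\mathbf F}}\Gamma\le2$.

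As $\operatorname{id}_{\mathbf F}G\le2$, the module $I=M\oplus R$ is $\mathbf F$-injective. As $\operatorname{pd}_{\mathbf F}H<\infty$, we have $rH\in\operatorname{Thick}(rG)\subseteq\operatorname{Thick}(rI)$. By Lemmas 2.4 and 2.2, $H$ has a finite $\mathbf F$-exact $\operatorname{add}(I)$-resolution. This resolution splits, so $H\in\operatorname{add}(I)$.

Taking $Y=M$ in (3.3) gives $\widetilde T\cong D(M,R)$. Hence $D(M,I)\cong D\Gamma\oplus\widetilde T$ is $\widetilde{\mathbf F}$-injective, and so is $D(M,H)\cong D(M,T)\oplus{}_\Gamma M$. The cokernel of (3.2) is $D(M,T)$ by Lemma 2.3(1). Therefore $\operatorname{id}_{\widetilde{\mathbf F}}\widetilde G\le2$.

Finally, the kernel of a map between projective $A$-modules has the form $rX$. So $\operatorname{gldim}B=\operatorname{gldim}A\le4$, and $\operatorname{gldim}_{\widetilde{\mathbf F}}\Gamma$ is finite by Lemma 2.2. A non-zero module $Z$ of $\widetilde{\mathbf F}$-projective dimension $n$ has $\operatorname{Ext}^n_{\widetilde{\mathbf F}}(Z,\widetilde G)\ne0$, so $n\le2$. ∎

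## References

[ARS] M. Auslander, I. Reiten, S. O. Smalø, *Representation theory of Artin algebras*, Cambridge University Press, 1995.

[AS1] M. Auslander, Ø. Solberg, *Relative homology and representation theory I. Relative homology and homologically finite subcategories*, Comm. Algebra 21 (1993), 2995–3031.

[AS2] M. Auslander, Ø. Solberg, *Relative homology and representation theory II. Relative cotilting theory*, Comm. Algebra 21 (1993), 3033–3079.

[AS3] M. Auslander, Ø. Solberg, *Relative homology and representation theory III. Cotilting modules and Wedderburn correspondence*, Comm. Algebra 21 (1993), 3081–3097.

[Ha] D. Happel, *Triangulated categories in the representation theory of finite-dimensional algebras*, London Math. Soc. Lecture Note Series 119, Cambridge University Press, 1988.

[La] M. Lada, *Relative homology and maximal l-orthogonal modules*, arXiv:0804.2335.

[MS] B. Ma, J. Sauter, *On faithfully balanced modules, F-cotilting and F-Auslander algebras*, arXiv:1901.07855. Numbering refers to the version of January 2019.

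[Mi] Y. Miyashita, *Tilting modules of finite projective dimension*, Math. Z. 193 (1986), 113–146.
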